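\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbM{\boldsymbol{M}}
\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\LL{\mathfrak{L}}
\def\AA{\mathfrak{A}}
\def\mm{\mathfrak{m}}
\def\frt{\mathfrak{t}}
\def\HH{\mathrm{H}}
\def\pt{\mathrm{pt}}
\def\cc{\mathrm{c}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Ber{\mathrm{Ber}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\supp{\mathrm{supp}}
\def\SLoc{\mathsf{SLoc}}
\def\ghSCart{\mathsf{ghSCart}}
\newcommand{\und}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

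\title{Hyperbolicity and quantization of superfields\\ on supergravity backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the locally covariant super-quantum field theories of Hack, Hanisch and Schenkel to backgrounds with a gravitino, to non-trivial spin bundles, to local supersymmetry transformations, and to chiral and gauge superfields. Their assumption that Green's operators exist on every background is replaced by an algebraic condition on the flat-space symbol along one line through the light cone. We prove that this condition is necessary and sufficient for causal solvability, with the loss of one derivative, on all globally hyperbolic backgrounds. The criterion applies to any complex of differential operators with Lorentz covariant symbol, in any dimension $d\geq 2$. Green hyperbolicity on flat superspace alone is shown to be insufficient. As examples we quantize the $3|2$-dimensional Wess-Zumino model under a single pointwise torsion constraint, and the $4|4$-dimensional Wess-Zumino and super-Maxwell theories on all globally hyperbolic off-shell backgrounds of old minimal supergravity.
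\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}

A locally covariant quantum field theory \cite{BFV} is a functor from spacetimes to algebras. Hack, Hanisch and Schenkel \cite{HHS} carried this idea over to superspace. They observed that supersymmetry becomes visible only when morphisms may depend on odd parameters, that is, on a superpoint $\pt_n$. Their main theorem \cite[Theorem 7.11]{HHS} turns every enriched super-field theory into an enriched functor satisfying locality, super-causality and the time-slice axiom.

That theorem has three limitations. First, the spin bundle is trivialized and the background does not depend on $\pt_n$. This excludes a gravitino, and in the $3|2$-dimensional example of \cite{HHS} supersymmetry transformations are found only when the spin connection vanishes. Second, only real scalar superfields are treated, and chiral and gauge superfields are left as open problems. Third, the existence of Green's operators on every background is an axiom. It is verified in $1|1$ and $3|2$ dimensions by solving the torsion constraints in components.

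Several other works bear on these points. Dappiaggi, Gimperlein, Murro and Schenkel \cite{DGMS} developed a principal symbol calculus on supermanifolds and applied it to the singularities of the $3|2$-dimensional model. De Medeiros and Hollands \cite{dMH} quantized superconformal gauge theories in components, on spacetimes with twistor spinors. For ordinary linear gauge theories there are the frameworks of Hack and Schenkel \cite{HS} and Khavkine \cite{Khavkine}, and the Green hyperbolic complexes of Benini, Musante and Schenkel \cite{BMS1,BMS2}. In these frameworks hyperbolicity is established by exhibiting a Green hyperbolic gauge-fixed operator, or a ``Green's witness''. For single operators, sufficient conditions are given in \cite{Bar,Muehlhoff}.

In this paper we remove all three limitations. A super-field theory will be a self-dual complex of differential operators, defined naturally on super-Cartan geometries that vary over superpoints. Its leading part on flat superspace is a complex $\sigma(p)$ of polynomial matrices. Let $k,\bar k$ be null vectors with $g(k,\bar k)=1$. We say that $\sigma$ satisfies the \emph{light cone condition} if, for all such pairs,
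\begin{equation}\label{eqn:LC}
z\ \text{ annihilates the cohomology of the complex of $\bbR[z]$-modules }\ \sigma(k+z\bar k)~.\tag{LC}
\end{equation}
In dimension $d\geq3$ it is enough to test one pair. Theorem \ref{theo:main} states that \eqref{eqn:LC} yields a super-quantum field theory on all globally hyperbolic backgrounds that satisfy the leading torsion constraint at the points of the reduced manifold. No gauge fixing has to be supplied. Theorem \ref{theo:criterion} shows that \eqref{eqn:LC} is the exact condition for solvability with the loss of one derivative. To our knowledge this equivalence is new for ordinary fields as well. One might hope that Green hyperbolicity on flat superspace is already sufficient, but Proposition \ref{propo:counter} disproves this.

Some ingredients are borrowed. Families over an odd base are standard in supergeometry \cite{DM}, and are used for Cartan geometry in \cite{Eder}. Our orders are Douglis-Nirenberg orders, which agree for scalar superfields with those of \cite{DGMS}. The energy method for strictly hyperbolic systems is due to Leray \cite{Leray}. Deducing exactness from an invertible operator $QA+AQ$ is the witness argument of \cite{BMS1}, and our Poisson structure is the Peierls bracket, as in \cite{HS,Khavkine}. For a single operator, \eqref{eqn:LC} says that $p^2\sigma(p)^{-1}$ is polynomial, which is a form of Dencker's real principal type condition \cite{Dencker}. Related symbol conditions for first-order overdetermined systems appear in \cite{MacKichan,AR}.

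The paper is organized as follows. Section \ref{sec:cartan} introduces super-Cartan families and shows that curved and flat superspace have the same symbols. Section \ref{sec:axioms} defines super-field theories, and Section \ref{sec:quantum} quantizes the hyperbolic ones. Section \ref{sec:criterion} proves the criterion and the main theorem, and Section \ref{sec:examples} contains the examples. As in \cite{HHS}, all theories are free and states are not discussed. For gauge theories we construct the algebra generated by the gauge invariant linear observables, not a differential graded refinement of it.

\section{\label{sec:cartan}Super-Cartan families}

We follow the conventions of \cite{DM}. Fix an oriented and time-oriented Lorentz vector space $(W,g)$ of dimension $d$ and signature $(+,-,\dots,-)$, a real spin representation $S$ of dimension $N$, and an equivariant symmetric pairing $\Gamma:S\otimes S\to W$. The supertranslation algebra is $\frt=W\oplus S$ with $[s,s']=2\Gamma(s,s')$. Let $G\subseteq\mathrm{Spin}(W,g)$ be the preimage of $\mathrm{SO}_0(W,g)$. We identify $W^\ast$ with $W$ and write $p^2=g(p,p)$. The superpoint $\pt_n$ has the Grassmann algebra $\Lambda_n$ as its functions, and $\mm\subset\Lambda_n$ is the nilpotent maximal ideal.

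\subsection{Backgrounds and superfields}

\begin{defi}
A \emph{super-Cartan family} $\bbM=(M,\PP,\Omega,E)$ over $\pt_n$ consists of a $d|N$-dimensional supermanifold $M$, a principal $G$-bundle $\PP$ over $\pt_n\times M$, a connection $\Omega$ on $\PP$ relative to $\pt_n$, and an even isomorphism $E$ from the relative tangent bundle to $\PP\times_G\frt$.
\end{defi}

The local coefficients of $E$ may involve odd elements of $\Lambda_n$, which is how the gravitino enters. Families can be pulled back along any $\lambda:\pt_m\to\pt_n$. The pull-back $\bbM_0$ to $\pt_0$ is called the \emph{body}. Restricting $E$ and $\PP$ to the reduced manifold $\und M$ gives a Lorentz metric, an orientation, a time-orientation and a spin structure $\und\PP$. Supports and causal notions always refer to $\und M$.

The category $\ghSCart_n$ has as objects the families over $\pt_n$ with $\und M$ globally hyperbolic. A morphism $\chi:\bbM\to\bbM'$ is an isomorphism over $\pt_n$ onto the part of $\pt_n\times M'$ lying over a causally convex open set, together with an isomorphism $\PP\cong\chi^\ast\PP'$ that preserves $\Omega$ and $E$. It is \emph{Cauchy} if its image contains a Cauchy surface.

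For a finite-dimensional super $G$-module $V$, let $\FF(\bbM,V)$ be the $\Lambda_n$-supermodule of sections of $\PP\times_GV$. A subscript $\cc$ indicates compact support, and a closed set as subscript indicates support in that set. With $V^\vee:=\underline{\Hom}(V,\Ber\,\frt^\ast)$, relative Berezin integration gives an even $\Lambda_n$-valued pairing $\ip{f}{u}$ of $f\in\FF(\bbM,V^\vee)$ and $u\in\FF(\bbM,V)$ with compactly overlapping supports. All differential operators on families are even and $\Lambda_n$-linear, and $A^t$ is the transpose of $A$ for this pairing.

There is a non-canonical isomorphism of sheaves of modules
\begin{equation}\label{eqn:trivial}
\FF(\bbM,V)\cong\Lambda_n\otimes\FF(\bbM_0,V)
\end{equation}
which is the identity modulo $\mm$. Indeed, such isomorphisms exist locally. Patching them with a partition of unity gives a module map that is the identity modulo $\mm$, and is therefore invertible.

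\subsection{Components and symbols}

In this subsection we work on a body $\bbM_0$. In a local section of $\PP$, each $X\in\frt$ gives a frame vector field $E_X$ and a covariant derivative $\nabla_X$. The \emph{component} of degree $q$ of $\Phi\in\FF(\bbM_0,V)$ is the antisymmetrization of $\nabla_{s_1}\cdots\nabla_{s_q}\Phi$, with $s_i\in S$, restricted to $\und M$. Together the components form a section $c(\Phi)$ of $\und\PP\times_GB$, where $B:=\Hom(\bigwedge^\bullet S,V)$.

\begin{lem}\label{lem:components}
The map $c$ is bijective, and $c$ and $c^{-1}$ are given by differential operators.
\end{lem}
\begin{proof}
Let $\mathcal J$ be the ideal of nilpotent functions. The supervielbein identifies $\mathcal J/\mathcal J^2$ with the bundle associated to $S^\ast$. If $\Phi\in\mathcal J^q\FF$, its components of degree less than $q$ vanish, and the component of degree $q$ is, up to sign, its class in $\mathcal J^q\FF/\mathcal J^{q+1}\FF$. Hence, in local coordinates, $c$ is a triangular matrix of differential operators whose diagonal blocks are invertible and of order zero.
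\end{proof}

A \emph{leveled module} is a finite-dimensional $\bbZ$-graded $G$-module $B=\bigoplus_\ell B_\ell$. A differential operator between the associated bundles on $\und M$ has \emph{order $m$} if its block from level $\ell$ to level $\ell'$ has ordinary order at most $m+\ell'-\ell$. Its \emph{symbol} is the matrix of the corresponding principal symbols, obtained by replacing $\partial$ by $p$. Symbols are multiplicative. We say that the operator \emph{has symbol $\sigma$} if its symbol is the same polynomial $\sigma(p)$, $p\in W$, in all local sections of $\und\PP$.

A \emph{weighted module} is a finite-dimensional $\bbZ$-graded $G$-module $V=\bigoplus_wV_w$, regarded as a supermodule in which $V_w$ has the parity of $w$. We give $\Hom(\bigwedge^qS,V_w)$ the weight $w+q$ and the level $\lfloor(w+q)/2\rfloor$. We give $E_X$ weight $1$ for $X\in S$ and weight $2$ for $X\in W$.

\begin{defi}\label{defi:regular}
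\begin{itemize}
\item[(i)] A family is \emph{regular} if, on its body, the $W$-component of $E([E_s,E_{s'}])$ restricts on $\und M$ to $2\Gamma(s,s')$, for all $s,s'\in S$.
\item[(ii)] Let $V,V'$ be weighted modules. An operator $A:\FF(\bbM_0,V)\to\FF(\bbM_0,V')$ \emph{has leading part} $A^\flat$ if the following holds in every local section of $\PP$. Its block $V_w\to V'_{w'}$ is a sum of terms $a\,E_{X_1}\cdots E_{X_r}$ of weight at most $w'-w$, and the coefficients $a$ of the terms of weight $w'-w$ agree on $\und M$ with those of a fixed $G$-invariant expression $A^\flat$ with constant coefficients.
\end{itemize}
\end{defi}

Up to the sign convention for $\Gamma$, regularity is the first supergravity torsion constraint, imposed only on $\und M$. Any operator built from covariant derivatives and invariant tensors, with torsion and curvature appearing only in terms of lower weight, has a leading part. So does its transpose. We read $A^\flat$ as an operator on super-Minkowski space. Its component matrix there is a $G$-equivariant polynomial $\sigma(\partial)$, which we call the \emph{flat symbol} of $A$.

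\begin{propo}\label{propo:symbol}
On a regular body, let $A$ have a leading part with flat symbol $\sigma$. Then $cAc^{-1}$ has order $0$ and symbol $\sigma$.
\end{propo}
\begin{proof}
Write $E_{[I]}$ for an antisymmetrized product of odd frame fields. Up to terms of lower weight, the components of $A\Phi$ are the restrictions of $E_{[I]}A\Phi$ to $\und M$. Move all coefficient functions to the left, and reorder each monomial into the form $E_{\alpha_1}\cdots E_{\alpha_m}E_{[J]}$ with even $E_{\alpha_i}$. Differentiating a coefficient lowers the weight. So does replacing a commutator by its expansion in the frame, except for the $W$-component of $[E_s,E_{s'}]$. By regularity, the coefficient of this component on $\und M$ is the structure constant of $\frt$. Hence the coefficients of top weight on $\und M$ are the same as on super-Minkowski space.

Even vector fields preserve $\mathcal J$, so the $E_\alpha$ restrict to an orthonormal frame of $\und M$. By induction on the weight, a monomial as above therefore restricts to $m$ frame derivatives of the component labelled by $J$, plus derivatives of components with smaller total weight. Finally, $A$ is even, so it only links components of equal parity. For these, the difference of weights is twice the difference of levels.
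\end{proof}

\begin{rem}
Every globally hyperbolic spin manifold underlies a regular body. Take for $M$ the spinor bundle with odd fibers, for $\Omega$ the Levi-Civita connection, and $E=(e\pm\Gamma(\theta,\nabla\theta),\nabla\theta)$ with the appropriate sign, where $e$ is the vielbein. Adding arbitrary even $\mm$-valued one-forms to $E$ and $\Omega$ gives regular families with arbitrary gravitino.
\end{rem}

\section{\label{sec:axioms}Axiomatic definition of super-field theories}

\begin{defi}\label{defi:sft}
A \emph{super-field theory} consists of the following data:
\begin{enumerate}
\item Subcategories $\SLoc_n\subseteq\ghSCart_n$, $n\geq0$, which are stable under all pull-backs $\lambda^\ast$.
\item Finite-dimensional super $G$-modules $V^j$, $j\leq0$. We put $V^{1-j}:=(V^j)^\vee$ and $\FF^j(\bbM):=\FF(\bbM,V^j)$.
\item Differential operators $Q^j:\FF^j(\bbM)\to\FF^{j+1}(\bbM)$, $j\leq0$, which commute with pull-back along morphisms and along all $\lambda$. They satisfy $Q^jQ^{j-1}=0$, and $P:=Q^0$ is formally self-adjoint, i.e.\ $\ip{Pu}{u'}=(-1)^{|u||u'|}\ip{Pu'}{u}$.
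\end{enumerate}
Setting $Q^j:=(Q^{-j})^t$ for $j\geq1$, we obtain a complex $(\FF^\bullet(\bbM),Q)$.
\end{defi}

Here $P$ is the equation of motion, $Q^{-1}$ generates gauge transformations, and the lower $Q^j$ describe the relations among them.

\begin{defi}
A complex of differential operators is \emph{hyperbolic} if its subcomplexes of sections supported in $J^+(K)$ and in $J^-(K)$ are exact, for every compact $K$. A super-field theory is \emph{hyperbolic} if $\FF^\bullet(\bbM_0)$ is hyperbolic for all $\bbM_0$ in $\SLoc_0$. Its gauge symmetries are \emph{algebraic} if, for each such $\bbM_0$, there are differential operators $A:\FF^j\to\FF^{j-1}$, $j=0,-1$, such that $Z:=1-QA-AQ$ is nilpotent on $\FF^{-1}$.
\end{defi}

This notion of hyperbolicity is the exactness property of the Green hyperbolic complexes of \cite{BMS1}. The condition on gauge symmetries holds trivially if $V^{-1}=0$. Both conditions concern bodies only. Nothing needs to be assumed about the dependence on odd parameters, not even a bound on the order of those terms of $Q$.

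\begin{lem}\label{lem:body}
If $\FF^\bullet(\bbM_0)$ is hyperbolic, then so is $\FF^\bullet(\bbM)$.
\end{lem}
\begin{proof}
Filter $\FF^\bullet_{J^\pm(K)}(\bbM)$ by the powers of $\mm$. The filtration is finite, and by \eqref{eqn:trivial} its quotients are the exact complexes $(\mm^i/\mm^{i+1})\otimes\FF^\bullet_{J^\pm(K)}(\bbM_0)$.
\end{proof}

\begin{rem}\label{rem:HHS}
An enriched super-field theory in the sense of \cite{HHS} is a special case. Let $\SLoc_n$ consist of the constant families $\pt_n\times\bbM_0$, with the $\pt_n$-points of the morphism supersets as morphisms. Take $V^0=\bbR$, $V^j=0$ for $j<0$, and $P=\Ber(E)\,P_{\bbM_0}$. Hyperbolicity follows from Lemma \ref{lem:components} and \cite[Theorem 3.8]{Bar}. The latter says that a Green hyperbolic operator is bijective on sections with past (or future) compact support, and that the inverse propagates supports causally. For even $N$, the construction below then reproduces the functor of \cite{HHS}. For odd $N$ our generators have the opposite parity, which lets us use supercommutation relations for every $N$.
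\end{rem}

\section{\label{sec:quantum}Construction of super-quantum field theories}

Fix a hyperbolic super-field theory.

\subsection{The classical theory}

The gauge invariant linear observables on $\bbM$, modulo the equation of motion, form the $\Lambda_n$-supermodule
\[
\LL(\bbM):=\HH^1\big(\FF^\bullet_\cc(\bbM)\big)~.
\]
Let $f\in\FF^1_\cc(\bbM)$ be closed. By Lemma \ref{lem:body} there are $u_\pm\in\FF^0_{J^\pm(\supp f)}(\bbM)$ with $Pu_\pm=f$. Among solutions supported in some $J^\pm(K)$, they are unique up to the image of $Q^{-1}$. For a second closed section $f'$, with solutions $u'_\pm$, we set
\begin{equation}
\tau([f],[f']):=\ip{f}{u'_--u'_+}~.
\end{equation}

\begin{lem}
$\tau$ is a well-defined, even, super-skew symmetric $\Lambda_n$-bilinear form on $\LL(\bbM)$.
\end{lem}
\begin{proof}
Since $f$ is closed, it pairs to zero with the image of $Q^{-1}$. Hence the choice of $u'_\pm$ is irrelevant, and bilinearity follows. If $f'=Pv$ with $v$ compactly supported, we may use $u'_\pm=v$ and obtain zero. The supports of $u_\mp$ and $u'_\pm$ overlap compactly, so
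\[
\ip{f}{u'_\pm}=\ip{Pu_\mp}{u'_\pm}=(-1)^{|f||f'|}\ip{f'}{u_\mp}~.
\]
This gives super-skew symmetry, and therefore independence of the representative $f$.
\end{proof}

A morphism $\chi:\bbM\to\bbM'$ induces $\LL(\chi)$ by push-forward of compactly supported sections. If $u_\pm$ are solutions for $\chi_\ast f$ on $\bbM'$, then causal convexity shows that $\chi^\ast u_\pm$ are solutions for $f$ with the required supports. Thus $\LL(\chi)$ preserves $\tau$. Similarly, each $\lambda:\pt_m\to\pt_n$ induces a map $\LL(\bbM)\to\LL(\lambda^\ast\bbM)$ which is linear over $\lambda^\ast:\Lambda_n\to\Lambda_m$ and compatible with $\tau$.

\begin{propo}\label{propo:timeslice}
If $\chi$ is Cauchy, then $\LL(\chi)$ is an isomorphism.
\end{propo}
\begin{proof}
Identify $\bbM$ with the part of $\bbM'$ over $U\subseteq\und{M'}$. Choose Cauchy surfaces $\Sigma^\pm\subset U$ of $\und{M'}$ with $\Sigma^+\subset I^+(\Sigma^-)$, and an even partition of unity $\rho_\pm$ subordinate to $I^\pm(\Sigma^\mp)$. The slab $T:=J^+(\Sigma^-)\cap J^-(\Sigma^+)$ lies in $U$ by causal convexity.

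Let $f\in\FF^1_\cc(\bbM')$ be closed. Then $\rho_-u_++\rho_+u_-$ has compact support, and $f-P(\rho_-u_++\rho_+u_-)$ is supported in $T$. This proves surjectivity.

Now let $K:=\supp f\subset U$ and $f=Pv$ with $v\in\FF_\cc^0(\bbM')$. Hyperbolicity gives $u_\pm-v=Qy_\pm$, with $y_\pm$ supported in $J^\pm(K\cup\supp v)$. The section $v':=v+Q(\rho_-y_++\rho_+y_-)$ has compact support and satisfies $Pv'=f$. It equals $u_+$ on $I^-(\Sigma^-)$ and $u_-$ on $I^+(\Sigma^+)$. Hence its support lies in
\[
T\cup\big(J^+(K)\cap J^-(\Sigma^-)\big)\cup\big(J^-(K)\cap J^+(\Sigma^+)\big)\subseteq U~.
\]
This proves injectivity.
\end{proof}

\begin{propo}\label{propo:local}
Suppose that the gauge symmetries are algebraic. Then $\LL(\bbM)$ is a free $\Lambda_n$-module with $\LL(\bbM)/\mm\LL(\bbM)=\LL(\bbM_0)$, and every $\LL(\chi)$ has a $\Lambda_n$-linear left inverse.
\end{propo}
\begin{proof}
We first work on bodies. Let $Z^m=0$, and define the differential operator $\pi:=(1-QA)^m$ on $\FF^0$. Since $(1-QA)Q=QZ$, we have $\pi Q=0$. Moreover $P\pi=P$, and $1-\pi=QA'$ for a differential operator $A'$.

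Let $f$ be supported in a compact subset $K$ of a causally convex open set $U$, and let $f=Pv$ with $v$ compactly supported. As $u_\pm-v$ is in the image of $Q$, we have $\pi v=\pi u_+=\pi u_-$. This section is supported in the compact set $J^+(K)\cap J^-(K)\subset U$, and $P\pi v=f$. So $\LL(\chi)$ is injective for morphisms of bodies.

Taking $f=0$ and $u_\pm=0$ gives $\pi v=0$, i.e.\ $v=QA'v$. Thus $\HH^0(\FF^\bullet_\cc(\bbM_0))=0$. On $\FF^2_\cc$ the nilpotent operator $Z^t=1-A^tQ-QA^t$ sends each closed section to a cohomologous one. Thus $\HH^2(\FF^\bullet_\cc(\bbM_0))=0$ as well.

Now consider a family. By \eqref{eqn:trivial}, the complex $\FF_\cc^\bullet(\bbM)$ is $\Lambda_n\otimes\FF^\bullet_\cc(\bbM_0)$ with its differential changed by an $\mm$-valued term. Choose an even deformation retraction of $\FF^\bullet_\cc(\bbM_0)$ onto its cohomology $\HH^\bullet$. The homological perturbation lemma \cite{Crainic} applies because $\mm$ is nilpotent. It gives a $\Lambda_n$-linear homotopy equivalence of $\FF_\cc^\bullet(\bbM)$ with $\Lambda_n\otimes\HH^\bullet$, equipped with some differential, and all maps are unchanged modulo $\mm$. Since $\HH^0=\HH^2=0$, we obtain $\LL(\bbM)\cong\Lambda_n\otimes\LL(\bbM_0)$.

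Finally, $\LL(\chi)$ is a map of free modules which is injective modulo $\mm$. Lift a left inverse of its reduction. The composite of this lift with $\LL(\chi)$ is the identity modulo $\mm$, hence invertible.
\end{proof}

\subsection{The quantum theory}

Let $\AA(\bbM)$ be the complexified tensor algebra of $\LL(\bbM)$ over $\Lambda_n$, modulo the relations
\begin{equation}\label{eqn:CCR}
v_1v_2-(-1)^{|v_1||v_2|}v_2v_1=\ii\,\tau(v_1,v_2)~,\qquad v_1,v_2\in\LL(\bbM)~.
\end{equation}
It is a super-$\ast$-algebra over $\Lambda_n\otimes\bbC$, with $v^\ast=v$ and $(ab)^\ast=(-1)^{|a||b|}b^\ast a^\ast$.

\begin{theo}\label{theo:QFT}
For any hyperbolic super-field theory, $\AA$ is a functor on each $\SLoc_n$, with the following properties:
\begin{itemize}
\item Base change: Each $\lambda:\pt_m\to\pt_n$ induces a morphism $\Lambda_m\otimes_{\Lambda_n}\AA(\bbM)\to\AA(\lambda^\ast\bbM)$, natural in $\bbM$ and compatible with composition of the $\lambda$'s. It is an isomorphism if $\bbM$ is a constant family or if the gauge symmetries are algebraic.
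\item Super-causality: If $\chi_1$ and $\chi_2$ have a common target and causally disjoint images, then the images of $\AA(\chi_1)$ and $\AA(\chi_2)$ supercommute.
\item Time-slice axiom: If $\chi$ is Cauchy, then $\AA(\chi)$ is an isomorphism.
\item Locality: If the gauge symmetries are algebraic, then every $\AA(\chi)$ is injective.
\end{itemize}
In particular, restriction to constant families gives a functor enriched over supersets in the sense of \cite{HHS}.
\end{theo}
\begin{proof}
Maps preserving $\tau$ preserve \eqref{eqn:CCR}, which gives the functors and the base change morphisms. For a constant family we have $\FF_\cc^\bullet(\bbM)=\Lambda_n\otimes\FF^\bullet_\cc(\bbM_0)$ as complexes, so base change is an isomorphism. If the gauge symmetries are algebraic, then by Proposition \ref{propo:local} the map $\Lambda_m\otimes_{\Lambda_n}\LL(\bbM)\to\LL(\lambda^\ast\bbM)$ is a map of free modules which is bijective modulo $\mm$, hence bijective.

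The form $\tau$ vanishes on sections with causally disjoint supports. So the corresponding generators supercommute, and therefore so do the subalgebras they generate. The time-slice axiom follows from Proposition \ref{propo:timeslice}. For free $\LL(\bbM)$, symmetrization is a natural module isomorphism $\Sym_{\Lambda_n}\LL(\bbM)\otimes\bbC\to\AA(\bbM)$, by the Poincar\'e-Birkhoff-Witt theorem. The functor $\Sym$ preserves left inverses, so locality follows from Proposition \ref{propo:local}.
\end{proof}

\begin{rem}
Let $X$ be \emph{any} odd vector field on $M$ and let $\zeta$ generate $\Lambda_1$. Then $1+\zeta X$ defines an automorphism $\chi$ of $\pt_1\times M$, which is a local supersymmetry transformation. It takes a constant family $\bbM$ to a family $\chi^\ast\bbM$, which in general has a gravitino. In the examples of Section \ref{sec:examples}, $\chi$ is an isomorphism in $\SLoc_1$. The theorem therefore implements it by an isomorphism of algebras, however curved the background is.
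\end{rem}

\section{\label{sec:criterion}The criterion for hyperbolicity}

In this section $d\geq2$. A \emph{symbol complex} consists of leveled modules $B^j$, $j\in\bbZ$, and $G$-equivariant polynomial maps $\sigma^j:W\to\Hom(B^j,B^{j+1})$ with $\sigma^{j+1}\sigma^j=0$. The block of $\sigma^j$ from level $\ell$ to level $\ell'$ is required to be homogeneous of degree $\ell'-\ell$. For a section $u=\sum_\ell u_\ell$ we put $\|u\|_s:=\sum_\ell\|u_\ell\|_{H^{s-\ell}}$. Here $s$ is always an integer larger than all the levels in the degrees under consideration. Operators of order $0$ are bounded for $\|\cdot\|_s$.

\begin{theo}\label{theo:criterion}
For a symbol complex $\sigma$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma$ satisfies \eqref{eqn:LC}.
\item[(b)] For each $j$ there are an open ball $O\subset W$ and constants $s,C$ with the following property. Every $f\in C_\cc^\infty(O,B^{j+1})$ with $\sigma(\partial)f=0$ equals $\sigma(\partial)u$ for some $u\in C^\infty(O,B^j)$ with $\|u\|_{s-1}\leq C\|f\|_s$.
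\item[(c)] On every $d$-dimensional globally hyperbolic spin manifold, every complex $Q$ of order $0$ with symbol $\sigma$ is hyperbolic, with the following estimate. Given a degree, a compact set $K$, a Cauchy temporal function $t$ and constants $s,T$, there is a constant $C$ such that every closed $f$ supported in $J^+(K)$ equals $Qu$ for some $u$ supported in $J^+(K)$ with $\|u\|_{s-1}\leq C\|f\|_s$ on $\{t\leq T\}$.
\end{itemize}
\end{theo}

Clearly (c) implies (b). We prove the other implications after two preparations.

\subsection{Algebra at the light cone}

Fix a null pair $(k,\bar k)$. By Smith normal form, $\sigma(k+z\bar k)$ is a direct sum of one-term complexes $\bbR[z]$ and two-term complexes $\bbR[z]\xrightarrow{q}\bbR[z]$ with $q\neq0$. Let $\Delta_\kappa$ act on level $\ell$ by $\kappa^\ell$, so that $\sigma(\kappa p)=\Delta_\kappa\sigma(p)\Delta_\kappa^{-1}$. A boost followed by a dilation fixes $k$ and multiplies $\bar k$ by any given positive number. The finite set of complex $z$ at which the rank of $\sigma^j(k+z\bar k)$ drops is therefore invariant under positive scaling. Hence each $q$ can be taken to be a power $z^m$. Condition \eqref{eqn:LC} says that there are no one-term summands and that always $m\leq1$. For $d\geq3$ all null pairs are related by $G$ and a sign, so one pair suffices.

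For $b\perp k,\bar k$, let $\nu(b)\in G$ be the null rotation that fixes $\bar k$ and sends $k$ to $k+b-\frac12b^2\,\bar k$. Its generator acts nilpotently, so $\nu(b)^{\pm1}$ acts on each $B^j$ polynomially in $b$. Let $p\in W$ have $\kappa:=g(p,\bar k)\neq0$, and let $p_\perp$ be its part orthogonal to $k,\bar k$. Then $p=\kappa\,\nu(p_\perp/\kappa)(k+z\bar k)$ with $z=p^2/(2\kappa^2)$. Thus
\begin{equation}\label{eqn:spread}
\sigma(p)=\gamma\,\sigma(k+z\bar k)\,\gamma^{-1}~,\qquad\gamma:=\Delta_\kappa\,\nu(p_\perp/\kappa)~,\qquad z=\frac{p^2}{2\kappa^2}~,
\end{equation}
and the entries of $\gamma^{\pm1}$ are polynomials in $p$ and $1/\kappa$.

\begin{lem}\label{lem:homotopy}
Assume \eqref{eqn:LC} and fix a finite set of degrees. There is an $r\geq0$ such that, for each homogeneous polynomial $q$ of degree $2r$, one has $\sigma a+a\sigma=p^2q$ in these degrees for some polynomial matrices $a:B^j\to B^{j-1}$. The block of $a$ from level $\ell$ to level $\ell'$ is homogeneous of degree $2r+2+\ell'-\ell$.
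\end{lem}
\begin{proof}
The decomposition above gives polynomial matrices $a_0(z)$ with $\sigma a_0+a_0\sigma=z$ on the line $k+z\bar k$. By \eqref{eqn:spread}, $a_1(p):=2\kappa^2\gamma\,a_0(z)\gamma^{-1}$ satisfies $\sigma a_1+a_1\sigma=p^2$. Its blocks are homogeneous of degree $2+\ell'-\ell$. For large $m$, the matrices $\kappa^ma_1$ are polynomial in the finitely many degrees needed.

Apply this, with a common $m$, to $d$ null pairs whose vectors $\bar k$ form a basis of $W$. The corresponding linear forms $\kappa_1,\dots,\kappa_d$ are coordinates on $W$. If $2r\geq dm$, every homogeneous $q$ of degree $2r$ has the form $\sum_iq_i\kappa_i^m$ with homogeneous $q_i$. The same combination of the $d$ homotopies is the required $a$.
\end{proof}

\subsection{An energy estimate}

On a globally hyperbolic manifold with Cauchy temporal function $t$, the metric has the form $\beta\,\dd t^2-g_t$, and such functions exist \cite{BS}. Let $p_0$ and $\vec p$ be the normal and tangential parts of a covector $p$. Put
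\begin{equation}\label{eqn:h}
h_i:=(1+i)\,p_0^2-|\vec p\,|^2~,\qquad h:=h_0h_1\cdots h_r~.
\end{equation}
Then $h_0=p^2$, and $h_i$ is dual to the metric $(1+i)^{-1}\beta\,\dd t^2-g_t$. The causal cones of this metric lie inside those of $g$, so it is globally hyperbolic too.

\begin{lem}\label{lem:energy}
Let $L$ be an operator of order $2r+2$ on a leveled bundle, with symbol $h\cdot\mathrm{id}$. Then $L$ is bijective on sections supported in $J^+(K)$, for every compact $K$. On such sections $\|u\|_{s+2r+1}\leq C\|Lu\|_s$, with norms taken over $\{t\leq T\}$.
\end{lem}
\begin{proof}
Choose level-preserving normally hyperbolic operators $\Box_i$ with symbols $h_i$. Each $\Box_i$ is Green hyperbolic for its own metric \cite{BGP}. It is therefore bijective on sections supported in $J^+(K)$, by \cite[Theorem 3.8]{Bar} and the inclusion of cones. Hence so is $D:=\Box_0\cdots\Box_r$.

For a section $u$ of a single level, supported in $J^+(K)$, and for $s\geq0$, define
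\[
|u|_s^2:=\sum_{m\leq s}\int_{t\leq T}e^{-2\mu t}\,|\nabla^mu|^2~.
\]
Here we use an auxiliary connection and positive definite norms. The integration is over the compact set $J^+(K)\cap\{t\leq T\}$. For large $\mu$ we have
\begin{equation}\label{eqn:basic}
\mu\,|u|_{s+1}\leq C\,|\Box_iu|_s~,\qquad\mu\,|u|_s\leq C\,|u|_{s+1}~,
\end{equation}
where, as in the rest of this proof, $C$ is independent of $\mu$. The first inequality is the standard energy inequality for the wave equation, applied to $\nabla^mu$ for $m\leq s$, multiplied by $e^{-2\mu t}$ and integrated in $t$. The second follows by integrating $\partial_t(e^{-2\mu t}|\nabla^mu|^2)$. In both cases the boundary term at $t=T$ has the favorable sign.

Let $D_i:=\prod_{j\neq i}\Box_j$. Since $\Box_iD_i-D$ has order $2r+1$, the first inequality gives
\begin{equation}\label{eqn:Di}
\mu\,|D_iu|_{s+1}\leq C\big(|Du|_s+|u|_{s+2r+1}\big)~.
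\end{equation}
By Lagrange interpolation, the symbols of the $D_i$ span the forms of degree $r$ in $p_0^2$ and $|\vec p\,|^2$. Let $\nabla_0$ be the normal derivative and $\triangle$ a Laplacian on the time slices. Then each $\nabla_0^{2a}\triangle^{r-a}$, $0\leq a\leq r$, is a linear combination of the $D_i$, up to terms of order $2r-1$.

Consider a derivative of $u$ of order $s+2r+1$ containing $m$ normal derivatives. If $m\geq2r$, it is a derivative of order $s+1$ of $\nabla_0^{2r}u$, up to lower order terms. Otherwise put $a=\lfloor m/2\rfloor$. The elliptic estimate for $\triangle^{r-a}$ on each slice, applied to $\nabla_0^mu$, bounds it in $L^2$ by derivatives of order at most $s+1$ of $\nabla_0^{2a}\triangle^{r-a}u$ and by lower order terms. Hence
\[
|u|_{s+2r+1}\leq C\Big(\sum_i|D_iu|_{s+1}+|u|_{s+2r}\Big)~.
\]
Insert \eqref{eqn:Di} and the second inequality of \eqref{eqn:basic}, and absorb the terms $C\mu^{-1}|u|_{s+2r+1}$. This yields $\mu\,|u|_{s+2r+1}\leq C\,|Du|_s$ for large $\mu$.

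Now let $\|u\|_{s,\mu}:=\sum_\ell|u_\ell|_{s-\ell}$. The operator $R:=L-D$ has order $2r+1$, so
\[
\|RD^{-1}f\|_{s,\mu}\leq C\,\|D^{-1}f\|_{s+2r+1,\mu}\leq C\mu^{-1}\|f\|_{s,\mu}~.
\]
For fixed $s$ and $T$, the norms for different $\mu$ are all equivalent to $\|\cdot\|_s$. Thus $L=(1+RD^{-1})D$ is injective, and the series $D^{-1}\sum_m(-RD^{-1})^mf$ converges in every Sobolev norm on every $\{t\leq T\}$. Its sum is a smooth solution of $Lu=f$, supported in $J^+(K)$, and it satisfies the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{theo:criterion}}

\paragraph{(a) implies (c):} Fix $j$. Apply Lemma \ref{lem:homotopy} to the degrees $j,j+1$ and the polynomial $q=h_1\cdots h_r$ from \eqref{eqn:h}. Cover the manifold by local spin frames whose timelike vector is normal to the slices. In each such frame choose operators of order $2r+2$ with symbol $a$. Patch them with a partition of unity to obtain global operators $A$, which lower the degree by one. In degrees $j$ and $j+1$, the operator $L:=QA+AQ$ has symbol $h\cdot\mathrm{id}$, so Lemma \ref{lem:energy} applies to it. Moreover $LQ=QAQ=QL$.

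Let $f$ be a closed section of degree $j$ supported in $J^+(K)$, and let $v:=L^{-1}f$. Then $LQv=Qf=0$, so $Qv=0$ by injectivity in degree $j+1$. Therefore $f=Qu$ with $u:=Av$, and
\[
\|u\|_{s-1}\leq C\|v\|_{s+2r+1}\leq C'\|f\|_s~.
\]
The argument for $J^-(K)$ is the same with time reversed.

\paragraph{(b) implies (a):} Fix a null pair, and let $\eta_1\in C_\cc^\infty(O)$ be non-zero. Write $\Box$ for the flat wave operator. By taking real and imaginary parts, we may use (b) for complex sections.

Suppose that $\sigma(k+z\bar k)$ has a one-term summand. Then there are a polynomial vector $v(z)$ and a polynomial covector $\varphi(z)$ with $\sigma v=0$, $\varphi\sigma=0$ and $\varphi(v)=1$. For large $n$, the expressions $v(p):=\kappa^n\gamma v(z)$ and $\varphi(p):=\kappa^n\varphi(z)\gamma^{-1}$ are polynomial in $p$. The section $f:=v(\partial)\eta_1$ is closed, and $\varphi(\partial)f=\kappa(\partial)^{2n}\eta_1\neq0$. As $\varphi(\partial)\sigma(\partial)=0$, the section $f$ is not exact. This contradicts (b).

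Next consider a summand $z^m$ from degree $j$ to degree $j+1$. It gives polynomial vectors $v,e$ and covectors $\varphi,\psi$ with $\sigma v=z^me$, $\psi\sigma=z^m\varphi$ and $\varphi(v)=1$. For large $n\geq s$, define polynomials in $p$ by
\[
e(p):=\kappa^n\gamma e~,\quad\varphi(p):=\kappa^n\varphi\gamma^{-1}~,\quad
v(p):=(2\kappa^2)^m\kappa^n\gamma v~,\quad\psi(p):=(2\kappa^2)^m\kappa^n\psi\gamma^{-1}~.
\]
By \eqref{eqn:spread} they satisfy
\[
\sigma v=(p^2)^me~,\qquad\psi\sigma=(p^2)^m\varphi~,\qquad\psi\sigma v=2^m(p^2)^m\kappa^{2m+2n}~.
\]
The entries of $e$ and $\varphi$ at level $\ell$ are homogeneous of degree $n+\ell$ and $n-\ell$, respectively.

Choose $\eta_2\in C_\cc^\infty(O)$ with $\int\eta_2\,(k\cdot\partial)^m\eta_1\neq0$. For $R\to\infty$ put $\xi_1:=\eta_1e^{\ii Rk\cdot x}$ and $\xi_2:=\eta_2e^{-\ii Rk\cdot x}$. Since $k$ is null,
\[
\Box\xi_1=e^{\ii Rk\cdot x}\,(2\ii R\,k\cdot\partial+\Box)\eta_1~,
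\]
and similarly for $\xi_2$. So each $\Box$ costs only one power of $R$. The closed section $f:=\sigma(\partial)v(\partial)\xi_1=e(\partial)\Box^m\xi_1$ therefore has $\|f\|_s=O(R^{m+n+s})$. Let $u$ be the solution given by (b).

We evaluate $I:=\int\xi_2\,\psi(\partial)f$ in two ways. Since $\kappa(k)=1$,
\[
I=2^m\int\xi_2\,\Box^m\kappa(\partial)^{2m+2n}\xi_1=c\,R^{3m+2n}\,(1+o(1))~,\qquad c\neq0~.
\]
On the other hand $I=\int(\Box^m\xi_2)\,\varphi(\partial)u$. Moving $n+1-s$ derivatives from $u$ to the first factor, we find
\[
|I|\leq C\,\|\Box^m\xi_2\|_{H^{n+1-s}}\,\|u\|_{s-1}=O\big(R^{m+n+1-s}\,R^{m+n+s}\big)=O\big(R^{2m+2n+1}\big)~.
\]
Hence $m\leq1$, which proves \eqref{eqn:LC}.\qed

\subsection{The main theorem}

Consider a super-field theory in which the $V^j$, $j\leq0$, are weighted modules. Fix an integer $\omega\equiv N\bmod2$, and give the dual of $V^j_w$ the weight $\omega-w$. We call the theory \emph{regular} if all its backgrounds are regular and if, on all bodies, each $Q^j$ has one and the same leading part. Its flat symbols then form a symbol complex $\sigma$.

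\begin{theo}\label{theo:main}
Let a regular super-field theory in dimension $d\geq2$ have a flat symbol $\sigma$ satisfying \eqref{eqn:LC}. Then it is hyperbolic on every one of its backgrounds, and it defines a super-quantum field theory $\AA$ with the base change, super-causality and time-slice properties of Theorem \ref{theo:QFT}. If $\sigma(0)$ is exact in degree $-1$, then the gauge symmetries are algebraic and locality holds as well.

If \eqref{eqn:LC} fails, then even the flat complex $\sigma(\partial)$ is not locally solvable with the loss of one derivative.
\end{theo}
\begin{proof}
By Lemma \ref{lem:components} and Proposition \ref{propo:symbol}, the complex on each body is isomorphic, via differential operators, to a complex of order $0$ with symbol $\sigma$. Theorem \ref{theo:criterion}, Lemma \ref{lem:body} and Theorem \ref{theo:QFT} give all claims except the one on gauge symmetries.

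The map $\sigma(0)$ is even and preserves levels. If it is exact in degree $-1$, choose constant matrices $a$, also even and level-preserving, with $\sigma(0)a+a\sigma(0)=1$ in that degree. Patch them to bundle maps $A$. An operator of order $0$ cannot lower the level, and the level-preserving part of $Q$ is $\sigma(0)$. Hence $1-QA-AQ$ strictly raises the level in degree $-1$, so it is nilpotent.
\end{proof}

By self-duality, only half of the complex needs to be examined.

\begin{lem}\label{lem:half}
The flat symbol of a regular theory satisfies \eqref{eqn:LC} if, on the line $k+z\bar k$, the element $z$ annihilates $\HH^j$ for $j\leq0$ and the torsion submodule of $\mathrm{coker}\,\sigma^0$.
\end{lem}
\begin{proof}
The torsion of $\mathrm{coker}\,\sigma^j$ is that of $\HH^{j+1}$. So the assumptions give exactness over $\bbR(z)$ in degrees $j\leq0$, and show that the invariant factors of $\sigma^j$ divide $z$ for $j\leq0$. For $j\geq1$, the matrix $\sigma^j(p)$ is equivalent to the transpose of $\sigma^{-j}(-p)$. It therefore has the same rank and invariant factors as $\sigma^{-j}(p)$. Both properties thus hold in all degrees.
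\end{proof}

\begin{rem}
The estimate cannot be omitted from Theorem \ref{theo:criterion}(c). Take $B^0=\bbR\oplus\Sym^4W$ with levels $0,2$, the same space with levels $2,4$ as $B^1$, and $\sigma(u,v)=(p^2u,\ p^{\otimes4}u+p^2v)$. Every operator with this symbol is triangular with normally hyperbolic diagonal, and hence hyperbolic. But $z^2$ is an invariant factor of $\sigma(k+z\bar k)$.
\end{rem}

\section{\label{sec:examples}Examples}

We write $D_a$ for the odd frame fields of super-Minkowski space, acting on components. A real quadratic action defines a formally self-adjoint operator $P$ as its Hessian.

\subsection{$3|2$-dimensions}

Let $S=\bbR^2$ and $G=\mathrm{SL}(2,\bbR)$, with the usual $\Gamma$ and the invariant symplectic form $\epsilon$. Let $\SLoc_n\subset\ghSCart_n$ be the full subcategory of all regular families. We impose no other torsion constraint. The form $\epsilon$ and the metric define a Berezinian density $\Ber(E)$.

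\paragraph{The Wess-Zumino model:} Take $V^0=\bbR$ in weight $0$, $V^j=0$ for $j<0$, $\omega=2$, and the action
\[
\int\Ber(E)\,\big(\epsilon^{ab}\,\nabla_a\Phi\,\nabla_b\Phi+m\,\Phi^2\big)~.
\]
The operator $P$ is natural, and its leading part is a non-zero multiple of $D_1D_2-D_2D_1$. The Clifford relations $[D_a,D_b]=2\Gamma_{ab}(p)$ give
\[
(D_1D_2-D_2D_1)^2=-4\det\big(\Gamma_{ab}(p)\big)~,
\]
which is a non-zero multiple of $p^2$. So on the line $k+z\bar k$ the symbol is injective and $z$ annihilates its cokernel. Theorem \ref{theo:main} applies, including locality. Up to normalization, this extends the model of \cite[Section 8.2]{HHS} to all regular families.

\paragraph{Flat superspace does not suffice:} The following example shows that \eqref{eqn:LC} cannot be replaced by Green hyperbolicity on super-Minkowski space.

\begin{propo}\label{propo:counter}
There is a regular super-field theory on $\SLoc_n$ which is hyperbolic on super-Minkowski space but not on all bodies.
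\end{propo}
\begin{proof}
Take $V^0=\bbC$, regarded as a real module, with $V^j=0$ for $j<0$ and $\omega=8$. Identify $\FF^1$ with $\FF^0$ by the pairing $\mathrm{Re}\int\Ber(E)\,\overline\Phi\Psi$. Let $Y:=g^{\alpha\beta}\nabla_\alpha\nabla_\beta$, let $v^\alpha:=g^{\alpha\beta}T_{\beta\gamma}{}^\gamma$ be the trace of the vector part of the torsion, and let $X:=v^\alpha E_\alpha$. The operator
\[
P:=Y^tY+\tfrac\ii2\big(X^3-(X^t)^3\big)
\]
is natural and formally self-adjoint, with flat symbol $(p^2)^2$. On super-Minkowski space it equals $\Box^2$, which is hyperbolic.

Now keep the flat supervielbein, but let $\Omega$ have constant coefficients chosen so that $v\neq0$. This body is regular. On each component $P$ acts as $\Box^2-(b\cdot\partial)^2+\ii(v\cdot\partial)^3$, for a constant vector $b$. So $e^{\ii p\cdot x}$ is a solution whenever
\[
(p^2)^2+(b\cdot p)^2+(v\cdot p)^3=0~.
\]
Choose a null vector $k$ with $v\cdot k>0$, let $e_0$ be the unit time direction, and put $p=Rk+R^{1/2}y\,e_0$. After division by $R^3$, the left-hand side converges to $4k_0^2y^2+(v\cdot k)^3$ as $R\to\infty$. The roots of this limit are non-real. By Hurwitz's theorem there are therefore solutions with $|p|=O(R)$, real spatial momentum, and growth $e^{c_RR^{1/2}x^0}$, where $c_R\to c>0$.

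If $P$ were hyperbolic, its retarded inverse would be continuous by the open mapping theorem. Applying it to a cut-off solution would bound the value of any solution at the point $2e_0$ by finitely many derivatives on a compact subset of $\{0\leq x^0\leq1\}$. This gives $e^{2c_RR^{1/2}}\leq CR^{m}e^{c_RR^{1/2}}$ for some $m$, which is false for large $R$.
\end{proof}

The last step is the classical proof of the necessity of G{\aa}rding's condition \cite[Chapter XII]{Hormander}.

\subsection{$4|4$-dimensions}

Here $S\otimes\bbC=S_+\oplus S_-$, with covariant derivatives $\nabla_a$ and $\bar\nabla_{\dot a}$.

\paragraph{The categories $\SLoc_n$:} We take all families in $\ghSCart_n$ that satisfy the torsion constraints of old minimal supergravity. That is, the torsion components with three spinor indices vanish, and the $W$-valued part of the torsion has its flat value. These families are regular, and no field equations are imposed on them. We quote three standard consequences of the constraints, see \cite[Chapters XV--XXI]{WB} and \cite[Chapters 5, 6]{BK}.
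\begin{itemize}
\item[(i)] There is a natural operator $\Pi$, the chiral projector, equal to a constant multiple of $\bar\nabla^2$ plus a component of the torsion. For each complex scalar superfield $U$, the superfield $\Pi U$ is chiral, i.e.\ $\bar\nabla_{\dot a}\Pi U=0$.
\item[(ii)] Covariant spinor derivatives can be integrated by parts against $\Ber(E)$ without torsion terms. In particular $\Pi^t=\Pi$.
\item[(iii)] $\Pi\nabla_a\Phi=0$ if the scalar superfield $\Phi$ is chiral or antichiral.
\end{itemize}

By the constraints, the $\bar\nabla_{\dot a}$ span an involutive complex distribution. Let $(\mathcal K^\bullet,\dd)$ be the de Rham complex along it. Thus $\mathcal K^j$ consists of superfields with values in $\Sym^jS_-^\ast$, and $\dd$ is the symmetrized $\bar\nabla$. We identify $(\mathcal K^0)^\vee$ with the complex scalar superfields using $\Ber(E)$. By (i) and (ii) we have $\Pi\,\dd^t=(\dd\,\Pi)^t=0$. Complex fields are regarded as real ones, and are paired by taking real parts.

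\paragraph{The flat algebra:} For a suitable null pair and spinor basis, the only non-zero anticommutators at $p=k+z\bar k$ are
\[
[D_1,\bar D_1]=1~,\qquad[D_2,\bar D_2]=z~.
\]
Put $\delta:=D_1D_2$ and $\bar\delta:=\bar D_1\bar D_2$, and normalize $\Pi$ to have leading part $\bar\delta$. Put $e:=D_1\bar\delta D_2-D_2\bar\delta D_1$. With $n_a:=D_a\bar D_a$ one computes
\[
\delta\bar\delta=-n_1n_2~,\qquad\bar\delta\delta=-(1-n_1)(z-n_2)~,\qquad e=n_1(z-n_2)+n_2(1-n_1)~.
\]
This gives the familiar projector identity
\begin{equation}\label{eqn:projector}
e-\delta\bar\delta-\bar\delta\delta=z~.
\end{equation}
In particular $e$ is real.

Let $\mathcal U$ be the $\bbC[z]$-module of components of a complex scalar superfield, and let $\mathcal C\subset\mathcal U$ be the common kernel of the $\bar D_a$. On $\mathcal C$ we have $n_a=0$, so $\bar\delta\delta=-z$ and $e=0$ there. In chiral coordinates $\bar D_a=\partial/\partial\bar\theta^a$. Hence $\mathcal U$ is free over $\bbC[z]\otimes\bigwedge^\bullet(\bar D_1,\bar D_2)$, the submodule $\mathcal C$ is a direct summand over $\bbC[z]$, and the Koszul sequence
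\begin{equation}\label{eqn:Koszul}
\cdots\xrightarrow{\ \dd^t\ }\Sym^2S_-\otimes\mathcal U\xrightarrow{\ \dd^t\ }S_-\otimes\mathcal U\xrightarrow{\ \dd^t\ }\mathcal U\xrightarrow{\ \bar\delta\ }\mathcal C\longrightarrow0
\end{equation}
is exact. The same sequence is exact at $p=0$.

\paragraph{The Wess-Zumino model:} We describe the chiral superfield $\Pi U$ by its prepotential $U$. For $j\geq0$ take $\FF^{-j}:=(\mathcal K^j)^\vee$ in weight $-j$, with differential $\dd^t$, and let $\omega=4$. The action is
\[
\int\Ber(E)\,\Big(\Pi U\;\overline{\Pi U}+m\,\mathrm{Re}\,(U\,\Pi U)\Big)~.
\]
Its Hessian is $PU=2\,\Pi\big(\overline{\Pi U}+mU\big)$, and $P\dd^t=0$. Up to a constant, $\sigma^0=J\bar\delta$, where $J:\mathcal C\to\mathcal C$ is given by $J\Phi:=\bar\delta\,\overline\Phi$. We have $J^2=\bar\delta\delta=-z$, so $J$ is injective. By \eqref{eqn:Koszul}, $\HH^j=0$ for all $j\leq0$. The torsion of $\mathrm{coker}\,\sigma^0$ is $\mathcal C/J\mathcal C$, which is annihilated by $z$. Moreover $\sigma(0)$ is exact in degree $-1$. By Lemma \ref{lem:half}, all conclusions of Theorem \ref{theo:main} hold, including locality.

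\paragraph{Super-Maxwell theory:} Let $\FF^0$ be the real scalar superfields $\Psi$ in weight $0$, and let $\omega=4$. For $j\geq0$ take $\FF^{-1-j}:=(\mathcal K^j)^\vee$ in weight $-2-j$. The differential is $\dd^t$ in degrees below $-1$, and
\[
Q^{-1}U:=\Pi U+\overline{\Pi U}~.
\]
Let $P$ be the real part of the multiple of $\nabla^a\Pi\nabla_a$ whose leading part is $e$. By (ii) it is formally self-adjoint, and by (i) and (iii) we have $PQ^{-1}=0$.

We check the hypotheses of Lemma \ref{lem:half}. By \eqref{eqn:Koszul}, $\HH^j=0$ for $j\leq-2$. If $\Phi\in\mathcal C$ satisfies $\Phi+\overline\Phi=0$, then $0=\bar\delta\delta(\Phi+\overline\Phi)=-z\Phi$. So $\HH^{-1}=0$ too. If $e\Psi=0$, then \eqref{eqn:projector} gives $z\Psi=Q^{-1}(-\delta\Psi)$, so $z\,\HH^0=0$. Finally $e\bar\delta=0$, and $e\delta=0$ by conjugation, so \eqref{eqn:projector} gives $e^2=ze$. If $z^my=ex$, it follows that $z^mey=z\,ex=z^{m+1}y$, i.e.\ $zy=ey$. Thus $z$ annihilates the torsion of $\mathrm{coker}\,e$.

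Theorem \ref{theo:main} therefore quantizes the vector multiplet on all these backgrounds, covariantly under local supersymmetry and with super-causality and the time-slice axiom. Its gauge symmetry is that of electrodynamics, and we make no claim of locality in this case.

\end{document}
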